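\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Odd moments by adding one fraction at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bloom and Kuperberg bounded the odd moments of the number of reduced residues in a short interval, coming within logarithmic factors of a conjecture of Montgomery and Vaughan. We give a short, self-contained proof of their theorem, and of their companion bounds for sums of the refined singular series and for the number of ways in which $k$ fractions can add up to an integer. The idea is to follow the denominators of the partial sums of the fractions. A step at which the denominator does not fall is cheap, and at least half of the steps are of this kind when the sum is read in one of its two directions.
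\end{abstract}
\maketitle

\section{Introduction}
This paper gives simpler proofs, at full strength, of the results of Bloom and Kuperberg \cite{BK} on odd moments. The proofs do not distinguish between odd and even $k$, so we state the theorems for all $k\geq 2$. For odd $k$, Theorems~\ref{th-moments}--\ref{th-frac} below are Theorems~1--3 of \cite{BK}; the even cases were known earlier. Implied constants, including those in exponents, depend at most on $k$.

\subsection{Reduced residues in short intervals}
For positive integers $q$ and $h$, consider the central moments
\[M_k(q,h)=\sum_{n=1}^q\Biggl(\sum_{\substack{n\leq m<n+h\\ \gcd(m,q)=1}}1-\frac{\phi(q)}{q}h\Biggr)^k.\]
Writing $P=\phi(q)/q$, Montgomery and Vaughan \cite{MV86} proved that $M_k(q,h)\ll (Ph+(Ph)^{k/2})q$. For odd $k$ they expected that $k/2$ could be lowered to $(k-1)/2$. The main theorem of \cite{BK} achieves this up to a power of $\log h$.

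\begin{theorem}\label{th-moments}
For all integers\footnote{Non-integral $h$ follows at once. Replacing $h$ by $\lceil h\rceil$ leaves the inner sum unchanged and moves the centring by at most $P$, so one can expand binomially and use $M_0(q,\lceil h\rceil)=q$, $M_1(q,\lceil h\rceil)=0$, and the theorem for the exponents $2,\ldots,k$.} $q\geq 1$ and $h,k\geq 2$,
\[M_k(q,h)\ll (\log h)^{O(1)}\brac{\frac{\phi(q)}{q}h+\brac{\frac{\phi(q)}{q}h}^{\lfloor k/2\rfloor}}q.\]
\end{theorem}

\subsection{Sums of singular series}
For a finite set $\mathcal D$ of integers, occupying $\nu_p(\mathcal D)$ classes modulo $p$, the Hardy--Littlewood singular series and its refined version are
\[\mathfrak S(\mathcal D)=\prod_p\brac{1-\frac1p}^{-\abs{\mathcal D}}\brac{1-\frac{\nu_p(\mathcal D)}{p}},\qquad
\mathfrak S_0(\mathcal D)=\sum_{\mathcal C\subseteq\mathcal D}(-1)^{\abs{\mathcal D\setminus\mathcal C}}\mathfrak S(\mathcal C).\]
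In their study of primes in short intervals, Montgomery and Soundararajan \cite{MS04} introduced
\[R_k(h)=k!\sum_{\substack{\mathcal D\subseteq\{1,\ldots,h\}\\ \abs{\mathcal D}=k}}\mathfrak S_0(\mathcal D).\]
They found its asymptotic size for even $k$, and bounded it by $O_\epsilon(h^{k/2-1/(7k)+\epsilon})$ for odd $k$. The expected order for odd $k$ is $h^{(k-1)/2}(\log h)^{(k+1)/2}$. Upper bounds with this power of $h$ were obtained by Kuperberg \cite{Ku} for $k=3$, and in \cite{BK} for all odd $k$.

\begin{theorem}\label{th-singular}
For all integers $h,k\geq 2$,
\[R_k(h)\ll(\log h)^{O(1)}h^{\lfloor k/2\rfloor}.\]
\end{theorem}

\subsection{Sums of fractions}
In \cite{BK} both results are derived from a count of solutions to a linear equation in rationals, whose simplest form is as follows.

\begin{theorem}\label{th-frac}
Let $k,Q\geq 2$ and $1\leq n\leq Q$ be integers. There are
\[\ll(\log Q)^{O(1)}n^{\lceil k/2\rceil}Q^{\lfloor k/2\rfloor}\]
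$k$-tuples of reduced fractions $a_i/q_i$ with $\abs{a_i}\leq n$ and $1\leq q_i\leq Q$ whose sum is an integer.
\end{theorem}

For general odd $k$, the only earlier proofs of these theorems known to us are those of \cite{BK}. There the denominators are parameterised by $2^k$ relative greatest common divisors, the indices are divided by an extremal bipartition, and the parameters are recovered through a cascade of congruences. Passing to Theorem~\ref{th-moments} then takes a further factorisation of each denominator, estimates for mixed moments, and two lemmas of \cite{MV86}. Theorem~\ref{th-singular} takes an inclusion--exclusion over set partitions.

We replace the parameterisation by the denominators of the partial sums, and the bipartition by a choice between reading the sum forwards and backwards. This argument also applies directly to the Fourier expansion of $M_k(q,h)$. The remaining combinatorics reduces to extracting one coefficient of a power series. Several ingredients come from earlier work.
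\begin{itemize}
\item Bloom and Maynard \cite{BM} bound the additive energy of a set of rationals (an even number of summands) by an induction which adds one fraction at a time. The `types' in Lemma~\ref{lem-space} are their `colours'. The underlying factorisation is the three-variable case of relative greatest common divisors, which go back to Dedekind (see \cite[Appendix A]{BK}).
\item From \cite{BK} we take the use of the spacing between fractions as the source of the saving. We also take the device of dominating many divisor functions by a power of one of them, which is then averaged.
\item The Fourier expansion of $M_k(q,h)$, the division of the primes at a power of $h$, and the comparison of the large primes with a binomial distribution are due to Montgomery and Vaughan \cite{MV86}. The link between $R_k(h)$ and reduced residues is due to Montgomery and Soundararajan \cite{MS04}.
\end{itemize}
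No result of these papers is assumed. We quote only the classical estimates (see \cite[Chapter 2]{MV07})
\begin{equation}\label{eq-classical}
\prod_{p\leq y}\brac{1-\frac1p}^{-1}\ll\log y\qquad\text{and}\qquad\sum_{m\leq y}\tau(m)^{\ell}\ll_\ell y(\log y)^{O_\ell(1)}
\end{equation}
for $y\geq 2$ and $\ell\geq 1$, where $\tau$ is the divisor function.

Section~\ref{sec-fractions} contains the two key lemmas and a general form of Theorem~\ref{th-frac}. Theorems~\ref{th-moments} and \ref{th-singular} are proved in Section~\ref{sec-moments}, which uses only those two lemmas. Section~\ref{sec-remarks} treats a variant of the fraction count.

\section{Adding fractions one at a time}\label{sec-fractions}
Write $\den(x)$ for the denominator of $x\in\bbq$ in lowest terms. It depends only on $x$ modulo $1$. We will prove the following statement, which for odd $k$ and $A_i\subseteq[-1,1]$ is \cite[Theorem 4]{BK}.

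\begin{theorem}\label{th-general}
Let $k\geq 2$. For $1\leq i\leq k$ let $Q_i\geq 1$, and let $A_i\subset\bbr$ be an interval of length $\delta_i\geq 1/Q_i$. Put $Q=Q_1\cdots Q_k$. The number of solutions to $x_1+\cdots+x_k\in\bbz$ in rationals $x_i\in A_i$ with $\den(x_i)\leq Q_i$ is
\[\ll(\log 2Q)^{O(1)}\,Q\max_{\substack{X\subseteq\{1,\ldots,k\}\\ \abs{X}=\lceil k/2\rceil}}\ \prod_{i\in X}\delta_i\prod_{i\notin X}(1+\delta_i).\]
\end{theorem}

To deduce Theorem~\ref{th-frac}, split the denominators into dyadic ranges $Q_i/2<q_i\leq Q_i$ and take $A_i=[-2n/Q_i,2n/Q_i]$, so that $\delta_iQ_i=4n$ and $(1+\delta_i)Q_i=Q_i+4n$.

\subsection{A single step}
We first describe what happens when one fraction is added to a known sum $\sigma$.

\begin{lemma}\label{lem-space}
Fix $\sigma\in\bbq$ with denominator $r$. For each $x\in\bbq$ there are positive integers $t,u,v,w$, with $u,v,w$ pairwise coprime, such that
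\[r=tuw,\qquad\den(x)=tuv,\qquad\den(\sigma+x)=tvw.\]
Call $(t,u,w)$ the \emph{type} of $x$. There are at most $\tau(r)^2$ types. If $x$ and $x'$ have the same type, and their remaining parameters are $v$ and $v'$, then
\begin{equation}\label{eq-space}
t\lcm(v,v')\,(x-x')\in\bbz.
\end{equation}
\end{lemma}
\begin{proof}
Each of the three denominators divides the least common multiple of the other two. Hence, after dividing them by their greatest common divisor $t$, any prime that remains occurs in exactly two of them, and to the same power. This gives the factorisation. A type is determined by the two divisors $t,u$ of $r$.

The number in \eqref{eq-space} becomes an integer when multiplied by $u$. It also becomes an integer when multiplied by $w$, because $x-x'=(\sigma+x)-(\sigma+x')$. Since $\gcd(u,w)=1$, it is an integer.
\end{proof}

We will use the lemma together with the identities
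\begin{equation}\label{eq-ident}
\frac{\den(x)\den(\sigma+x)}{\den(\sigma)}=tv^2\qquad\text{and}\qquad\frac{\den(\sigma+x)}{\den(\sigma)}=\frac vu.
\end{equation}

As an illustration, take $k=3$ in Theorem~\ref{th-frac}, with all $q_i\asymp Q$. There are $O(nQ)$ choices for the first fraction $\sigma$. For the second, \eqref{eq-ident} gives $tv^2\asymp Q$, so by \eqref{eq-space} the candidates of a given type are $\gg 1/Q$ apart. They lie in an interval of length $O(n/Q)$, so there are $O(n)$ of them. The third fraction is then known modulo $1$, and the total is $O_\epsilon(n^2Q^{1+\epsilon})$.

\subsection{Choosing the order}
For rationals $x_1,\ldots,x_k$ whose sum is an integer, where $k\geq 2$, write
\[q_j=\den(x_j),\qquad\sigma_j=x_1+\cdots+x_j,\qquad r_j=\den(\sigma_j),\]
so that $\sigma_0=0$ and $r_0=r_k=1$. An index $1\leq j\leq k$ is an \emph{ascent} if $r_j\geq r_{j-1}$; in particular $1$ is always an ascent. We call the tuple \emph{good} if
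\begin{enumerate}
\item[(a)] it has at least $k/2$ ascents, and
\item[(b)] $\tau(r_j)\leq\tau(q_1)^k$ for all $j$.
\end{enumerate}
Property (a) produces the saving for odd $k$. Property (b) lets us charge all divisor functions to the first fraction.

\begin{lemma}\label{lem-order}
Every such tuple has a good rearrangement.
\end{lemma}
\begin{proof}
Place two fractions with the largest values of $\tau(q_i)$ at the two ends. For $j<k$ we have $r_j\mid q_1\cdots q_j$, and so $\tau(r_j)\leq\tau(q_1)\cdots\tau(q_j)\leq\tau(q_1)^k$. Thus (b) holds, and for the same reason it holds for the reversed tuple.

Since $x_k+\cdots+x_{j+1}\equiv-\sigma_j\pmod 1$, reversing the tuple reverses the sequence $r_0,\ldots,r_k$. Each of the $k$ steps of this sequence is an ascent in at least one direction, so (a) holds in at least one direction.
\end{proof}

\subsection{Proof of Theorem~\ref{th-general}}
The claimed bound is symmetric in the indices, so by Lemma~\ref{lem-order} it is enough to count good tuples. Since $r_j\leq Q$, we may also, at the cost of a factor $O((\log 2Q)^{k})$, fix powers of two $\rho_j$ with $\rho_j\leq r_j<2\rho_j$. Note that $\rho_0=\rho_k=1$.

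Suppose that $j\geq 2$ and that $x_1,\ldots,x_{j-1}$ have been chosen, and apply Lemma~\ref{lem-space} with $\sigma=\sigma_{j-1}$. By \eqref{eq-ident}, every candidate for $x_j$ has
\[tv^2=\frac{q_jr_j}{r_{j-1}}\leq T,\qquad\text{where }T=\frac{2Q_j\rho_j}{\rho_{j-1}}.\]
By \eqref{eq-space}, distinct candidates of the same type differ by at least $1/(tvv')\geq 1/T$. Using (b) to bound the number of types, we see that the number of choices for $x_j$ is
\begin{equation}\label{eq-step}
\ll\tau(q_1)^{2k}\brac{1+\delta_jQ_j\frac{\rho_j}{\rho_{j-1}}}.
\end{equation}
For the first fraction, $q_1=r_1<2\rho_1$, and each $q_1$ admits at most $1+\delta_1Q_1\leq 2\delta_1Q_1$ numerators. Therefore \eqref{eq-classical} gives
\[\sum_{x_1}\tau(q_1)^{2k^2}\ll(\log 2Q)^{O(1)}\delta_1Q_1\rho_1.\]
Up to a factor $(\log 2Q)^{O(1)}$, the number of tuples is thus
\[\ll\prod_{j=1}^k\brac{1+\delta_jQ_j\frac{\rho_j}{\rho_{j-1}}}=\prod_{j=1}^k\brac{\frac{\rho_{j-1}}{\rho_j}+\delta_jQ_j},\]
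where the equality holds because $\prod_j\rho_{j-1}/\rho_j=1$.

If there is any tuple to count, then by (a) at least $\lceil k/2\rceil$ indices satisfy $\rho_{j-1}\leq\rho_j$, and for these the factor on the right is at most $2\delta_jQ_j$. Moreover $r_{j-1}\leq q_jr_j$ for every $j$, so every factor is at most $(2+\delta_j)Q_j$. The theorem follows.\qed

\section{Moments}\label{sec-moments}

\subsection{Proof of Theorem~\ref{th-moments}}
Both $M_k(q,h)/q$ and $\phi(q)/q$ depend only on the primes dividing $q$, so we assume that $q$ is squarefree. We first prove a bound which loses a power of
\[L=\log h+\frac{q}{\phi(q)}.\]
This loss is harmless when the prime factors of $q$ are at most $h^k$. We then bring in the larger primes.

\subsubsection{Small primes}
Let $G=\frac1q\bbz/\bbz$, and let $F(x)=\min(h,\norm{x}^{-1})$, where $\norm{x}$ is the distance from $x$ to $\bbz$. If the points of $S\subset\bbr/\bbz$ are at least $1/T$ apart, and $F\leq T$ on $S$, then
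\begin{equation}\label{eq-sep}
\sum_{x\in S}F(x)\leq 2T+T\int_0^1F(x)\,\mathrm{d}x\ll T\log h.
\end{equation}
Indeed, on each side of $0$ the nearest point contributes at most $T$. At any other point, $F$ is at most its average over the adjacent interval of length $1/T$ in the direction of $0$. Note also that $F(x)\leq\den(x)$ for $x\in G\setminus\{0\}$.

The next lemma is the weighted analogue of \eqref{eq-step}. Define
\[K(\sigma,x)=\frac{F(x)}{\den(x)}\cdot\frac{\den(\sigma)}{\den(\sigma+x)}.\]

\begin{lemma}\label{lem-step}
If $\sigma\in G$ has denominator $r$, then
\[\sum_{x\in G\setminus\{0\}}K(\sigma,x)\leq\tau(r)^2Lh\qquad\text{and}\qquad\sum_{\substack{x\in G\setminus\{0\}\\ \den(\sigma+x)\geq r}}K(\sigma,x)\ll\tau(r)^2L^2.\]
\end{lemma}
\begin{proof}
We bound the contribution of one type $(t,u,w)$. By \eqref{eq-ident} we have $K(\sigma,x)=F(x)/(tv^2)$. Here $v\mid q$, and $\sum_{v\mid q}1/v\leq q/\phi(q)\leq L$.

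By \eqref{eq-space}, the points with a given $v$ are at least $1/(tv)$ apart, so there are at most $tv$ of them. They contribute at most $h/v$, which proves the first estimate.

For the second estimate, consider first a single value $v>h$. Then \eqref{eq-sep} applies with $T=tv$ and gives a contribution $O((\log h)/v)$. The sum over such $v$ is $O(L^2)$.

The remaining $v$ are covered by $O(\log h)$ ranges $V\leq v<2V$. In one such range, \eqref{eq-space} shows that the points are at least $1/T$ apart, where now $T=4tV^2$. The condition $\den(\sigma+x)\geq r$ says that $u\leq v$, and hence
\[F(x)\leq\den(x)=tuv\leq tv^2\leq T.\]
So \eqref{eq-sep} applies again, and each range contributes $O(\log h)$.
\end{proof}

\begin{lemma}\label{lem-smooth}
For every $k\geq 0$ we have $M_k(q,h)\ll L^{O(1)}h^{\lfloor k/2\rfloor}q$.
\end{lemma}
\begin{proof}
Since $M_0=q$ and $M_1=0$, assume that $k\geq 2$. Write $e(x)=e^{2\pi ix}$. Multiplying the identities
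\[1_{p\nmid m}=1-\frac1p-\frac1p\sum_{a=1}^{p-1}e(am/p)\]
over $p\mid q$ gives
\[1_{\gcd(m,q)=1}-\frac{\phi(q)}{q}=\sum_{x\in G\setminus\{0\}}c(x)e(mx),\qquad\text{with }\abs{c(x)}\leq\frac1{\den(x)}.\]
The sum of $e(mx)$ over $h$ consecutive integers $m$ has modulus at most $F(x)$. By orthogonality, and in the notation of Section~\ref{sec-fractions},
\[\frac{\abs{M_k(q,h)}}{q}\leq\sum_{\substack{x_1,\ldots,x_k\in G\setminus\{0\}\\ x_1+\cdots+x_k=0}}\ \prod_{j=1}^k\frac{F(x_j)}{q_j}.\]
This sum is symmetric. By Lemma~\ref{lem-order} we may, losing a constant factor, restrict it to good tuples with a fixed set $X$ of ascents, where $1\in X$ and $k-\abs{X}\leq\lfloor k/2\rfloor$. Since $r_0=r_k=1$, the summand is equal to
\[\prod_{j=1}^k\frac{F(x_j)}{q_j}\cdot\frac{r_{j-1}}{r_j}=\frac{F(x_1)}{q_1^2}\prod_{j=2}^kK(\sigma_{j-1},x_j).\]
Sum the right-hand side over $x_k,x_{k-1},\ldots,x_2$ in turn. By Lemma~\ref{lem-step} and (b), the sum over $x_j$ is $O(\tau(q_1)^{2k}L^2)$ if $j\in X$, and $O(\tau(q_1)^{2k}Lh)$ otherwise. Thus
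\[\frac{M_k(q,h)}{q}\ll L^{2k}h^{\lfloor k/2\rfloor}\sum_{x_1\in G\setminus\{0\}}\tau(q_1)^{2k^2}\frac{F(x_1)}{q_1^2}.\]
Applying \eqref{eq-sep} with $T=q_1$ to the fractions of each denominator $q_1$, we find that the last sum is
\[\ll\log h\sum_{q_1\mid q}\frac{\tau(q_1)^{2k^2}}{q_1}=\log h\prod_{p\mid q}\Bigl(1+\frac{4^{k^2}}{p}\Bigr)\leq L^{1+4^{k^2}}.\qedhere\]
\end{proof}

\subsubsection{Large primes}
We need two elementary facts. First, for $0\leq j\leq k$ and any set $\mathcal P$ of primes greater than $h^k$,
\begin{equation}\label{eq-tail}
\prod_{p\in\mathcal P}\brac{1-\frac jp}\brac{1-\frac1p}^{-j}=1+O(h^{-k}),
\end{equation}
because each factor is $1+O(p^{-2})$. Secondly, let $U$ and $W$ be formal power series divisible by $z^2$ and $z$ respectively, and let $[z^k]$ denote the coefficient of $z^k$. Then
\begin{equation}\label{eq-coeff}
[z^k]\exp(\alpha U+\beta W)=\sum_{\substack{a,b\geq 0\\ 1\leq 2a+b\leq k}}c_{a,b}\,\alpha^a\beta^b,\qquad\text{where }c_{a,b}=\frac{[z^k]U^aW^b}{a!\,b!}.
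\end{equation}

Write $q=q_Sq_R$, where $q_S$ is the product of the prime factors of $q$ up to $h^k$. Choose $n$ uniformly modulo $q$, and let $N$ and $N_S$ count the integers in $[n,n+h)$ coprime to $q$ and to $q_S$ respectively. Put
\[\lambda=\frac{\phi(q)}{q}h,\qquad\theta=\frac{\phi(q_R)}{q_R},\qquad D=N_S-\frac{\phi(q_S)}{q_S}h,\]
so that $\theta N_S=\lambda+\theta D$ and $\E D=0$. By \eqref{eq-classical} we have $q_S/\phi(q_S)\ll\log h$. Hence $\theta h\ll\lambda\log h$, and Lemma~\ref{lem-smooth} for the modulus $q_S$ gives
\begin{equation}\label{eq-D}
\E D^b\ll(\log h)^{O(1)}h^{\lfloor b/2\rfloor}\qquad(0\leq b\leq k).
\end{equation}

The integers in $[n,n+h)$ are distinct modulo each prime dividing $q_R$. For $0\leq j\leq k$, the Chinese remainder theorem and \eqref{eq-tail} therefore give
\[\E\binom Nj=\prod_{p\mid q_R}\brac{1-\frac jp}\E\binom{N_S}j=\theta^j\,\E\binom{N_S}j+O(\theta h^{j-k}),\]
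with no error when $j=0$. We insert this into the expansion $e^{zN}=\sum_j\binom Nj(e^z-1)^j$. The coefficient $[z^k]e^{-\lambda z}(e^z-1)^j$ vanishes for $j>k$, and is $O(h^{k-j})$ for $j\leq k$ since $\lambda\leq h$. It follows that
\[\frac{M_k(q,h)}{k!\,q}=[z^k]\,\E e^{z(N-\lambda)}=[z^k]\,\E\Bigl(e^{-\lambda z}\bigl(1+\theta(e^z-1)\bigr)^{N_S}\Bigr)+O(\theta).\]

Define $W$ by $\log(1+\theta(e^z-1))=\theta W(z)$. Then $W=z+\cdots$, and its coefficients are polynomials in $\theta\in(0,1]$. The expression inside the last expectation is $\exp(\lambda(W-z)+\theta DW)$, so \eqref{eq-coeff} applies with $U=W-z$ and $c_{a,b}\ll 1$. This yields
\[\frac{M_k(q,h)}{q}\ll\theta+\sum_{1\leq 2a+b\leq k}\lambda^a\theta^b\abs{\E D^b}.\]
The term $(a,b)=(0,1)$ vanishes. In every other term, $s=a+\lfloor b/2\rfloor$ satisfies $1\leq s\leq\lfloor k/2\rfloor$, and by \eqref{eq-D} the term is
\[\ll(\log h)^{O(1)}\lambda^a(\theta h)^{\lfloor b/2\rfloor}\ll(\log h)^{O(1)}\lambda^s.\]
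Since $\lambda^s\leq\lambda+\lambda^{\lfloor k/2\rfloor}$ and $\theta\ll\lambda$, this proves Theorem~\ref{th-moments}.\qed

\subsection{Proof of Theorem~\ref{th-singular}}
Keep the notation above, with $q=q_S=\prod_{p\leq h^k}p$ and $P=\phi(q)/q$. Then $N=Ph+D$ and $1/P\ll\log h$. For $1\leq d\leq h$, let $\xi_d$ be the indicator of the event $\gcd(n+d-1,q)=1$, so that $N=\sum_d\xi_d$.

Let $\mathcal C\subseteq\{1,\ldots,h\}$ have at most $k$ elements. By the Chinese remainder theorem, the factors of $\mathfrak S(\mathcal C)$ with $p\leq h^k$ have product $\E\prod_{d\in\mathcal C}(\xi_d/P)$, which is at most $P^{-k}$. By \eqref{eq-tail}, the other factors have product $1+O(h^{-k})$. Hence, for any $k$-element set $\mathcal D\subseteq\{1,\ldots,h\}$,
\[\mathfrak S_0(\mathcal D)=\E\prod_{d\in\mathcal D}\brac{\frac{\xi_d}{P}-1}+O(P^{-k}h^{-k}).\]
Summing over $\mathcal D$ gives
\[\frac{R_k(h)}{k!}=[z^k]\,\E\prod_{d=1}^h\brac{1-z+\frac{z\xi_d}{P}}+O(P^{-k}).\]
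The product equals $(1-z)^{h-N}(1-z+z/P)^N=\exp(hU+DW)$, where this time
\[W=\log(1-z+z/P)-\log(1-z)\qquad\text{and}\qquad U=\log(1-z)+PW.\]
As $W=z/P+\cdots$, the series $U$ is divisible by $z^2$. The coefficients of both series up to degree $k$ are $O(P^{-k})$. By \eqref{eq-coeff} and \eqref{eq-D},
\[R_k(h)\ll(\log h)^{O(1)}\sum_{2a+b\leq k}h^{a+\lfloor b/2\rfloor}\ll(\log h)^{O(1)}h^{\lfloor k/2\rfloor},\]
which is Theorem~\ref{th-singular}.\qed

\section{Concluding remarks}\label{sec-remarks}

\subsection{Numerators in arbitrary sets}
The method also gives \cite[Theorem 5]{BK}. In this variant of Theorem~\ref{th-general}, the condition $x_i\in A_i$ is replaced by the condition that the numerator of $x_i$ lies in a given set of integers $B_i\subseteq[-Q_i,Q_i]$. The number of solutions is then
\[\ll(\log 2Q)^{O(1)}\max_{\abs{X}=\lceil k/2\rceil}\ \prod_{i\in X}\abs{B_i}\prod_{i\notin X}Q_i.\]

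To prove this, restrict to good tuples and fix the $\rho_j$ as before. Fix also dyadic ranges $S_j\leq q_j<2S_j$, and a set $X\ni 1$ of $\lceil k/2\rceil$ ascents. If $j\notin X$, then $x_j$ lies in an interval of length $2Q_j/S_j$ and has denominator below $2S_j$. So \eqref{eq-step}, together with $\rho_{j-1}\leq 2Q_j\rho_j$, leaves $O(\tau(q_1)^{2k}Q_j\rho_j/\rho_{j-1})$ choices for $x_j$.

If $j\in X$ and $j\geq 2$, fix the type and the numerator $a$ of $x_j$. For two candidates $x,x'$, \eqref{eq-space} shows that $tvv'(x-x')=a(v'-v)/u$ is an integer. As $\gcd(a,u)=1$, this forces $v\equiv v'\pmod u$. Since $v/u<2\rho_j/\rho_{j-1}$ and $\rho_j\geq\rho_{j-1}$, there are in all $O(\tau(q_1)^{2k}\abs{B_j}\rho_j/\rho_{j-1})$ choices for $x_j$.

Finally, $\sum_{x_1}\tau(q_1)^{2k^2}\ll(\log 2Q)^{O(1)}\abs{B_1}\rho_1$. When these bounds are multiplied the $\rho_j$ cancel, and the claim follows.

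\subsection{The logarithmic factors}
We have not tried to optimise the powers of the logarithm, which come out of size about $4^{k^2}$. Like \cite{BK}, our argument neither removes the logarithm from Theorem~\ref{th-moments} nor reaches the conjectured power $(\log h)^{(k+1)/2}$ in Theorem~\ref{th-singular}.

\end{document}
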